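\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3.0cm,right=3.0cm,top=3.7cm,bottom=3.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\piinv}{\pi^{-1}}

\begin{document}

\title[A short proof for transition classes]{A short proof of the structure theorems for transition classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a factor code on an irreducible shift of finite type. Allahbakhshi, Hong and Jung proved that distinct transition classes over a right transitive point are mutually separated, so that no transition leads from one to another, and that each of them contains a right transitive point. We deduce both theorems from a single statement on rerouting paths, whose proof consists of two extremal choices. Neither the class degree nor transition blocks are used. The count of transition classes over a right transitive point and the partition theorem for magic blocks follow as applications.
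\end{abstract}
\maketitle

\section{Introduction}

A finite-to-one factor code $\pi$ from an irreducible shift of finite type $X$ onto a sofic shift $Y$ has rigid fibers over typical points. All doubly transitive points of $Y$ have the same number of preimages, these preimages are doubly transitive, and after recoding no two of them carry the same symbol at the same coordinate \cite{Hed69,LM}. To treat infinite-to-one codes, Allahbakhshi and Quas \cite{AllQ13} divided each fiber into \emph{transition classes} and introduced the \emph{class degree} $c_\pi$, the least number of classes in a fiber. With classes in place of points, all three properties survive. If $X$ is one-step, $\pi$ is one-block and $y\in Y$ is right transitive, then:
\begin{enumerate}
    \item There are exactly $c_\pi$ transition classes over $y$.
    \item Every class over $y$ contains a right transitive point, and a doubly transitive one if $y$ is doubly transitive.
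    \item Points of distinct classes over $y$ differ at every coordinate.
\end{enumerate}
Property (1) is from \cite{AllQ13}. Properties (2) and (3) are the main results of Allahbakhshi, Hong and Jung \cite[Theorem 3.4, Corollary 3.6 and Theorem 4.4]{AllHJ15}. From (3) they concluded that no transition joins distinct classes over $y$, which settled a question of Quas. Property (3) also underlies Yoo's decomposition of infinite-to-one codes \cite{Yoo17}.

The proof of (3) in \cite{AllHJ15} has several layers. It starts from (1) and from the theorem of \cite{AllQ13} that $c_\pi$ is the depth of a minimal transition block. A pigeonhole argument shows that the preimages of such a block are uniquely routable. It follows that, if (3) failed, the class of every right transitive point of $X$ would admit a transition to another class. Property (2), obtained separately from a version of a lemma of Yoo \cite[Proposition 3.1]{Yoo11}, then gives a contradiction. The later paper \cite{AllHJ15b} offers another approach to the class degree but quotes (2) and (3), and \cite{Yoo14} proves almost everywhere analogues for relative joinings by Poincar\'e recurrence. We know of no other proof of (2) or (3).

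In this paper we prove (3) directly from the definitions. First we choose a block $p$ of $X$ whose initial symbol reaches as many symbols as possible along $\pi(p)$. Next we choose a block $w$ of $Y$ over which every path can be diverted into $p$. If two preimages of $y$ have met, then at any later occurrence of $w$ we can divert the first into $p$, and the maximality of $p$ lets us continue to the second. This is Proposition \ref{prop:reroute}. Property (3), the answer to Quas's question and property (2) are immediate from it (Theorem \ref{thm:separated}, Corollary \ref{cor:no_transition} and Theorem \ref{thm:transitive}). In Section \ref{sec:applications} we recover (1) and the partition theorem \cite[Theorem 5.4]{AllHJ15} as consequences. Apart from standard recoding, no earlier result is used in the proofs.

Both extremal choices have classical sources. The first is Welch's idea of maximal compatible extensions, from the finite-to-one theory \cite{Hed69}; see also Nasu \cite{Nas83}. It appears in automata theory in the form of maximal rows \cite{BerPR10}, and the same reachable sets, called accessible, are used for class-closing codes in \cite{AllHJ15b}. The second is the usual construction of a synchronizing word by successive extensions, as in \cite{Cer64}. Our contribution is to combine the two for an arbitrary factor code.

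\section{Background}

This section fixes notation, for which we follow \cite{LM} and \cite{AllHJ15}.

For a shift space $X$ with shift map $\sigma$, we write $\A(X)$ for its alphabet and $\B(X)$ for the set of nonempty blocks appearing in its points. The connecting words $q$, $s$ and $t$ below are allowed to be empty. The space $X$ is \emph{irreducible} if for all $u,v\in\B(X)$ there is $s$ with $usv\in\B(X)$. A point $x\in X$ is \emph{right} (resp.\ \emph{left}) \emph{transitive} if each block of $X$ appears infinitely often in $x_{[0,\infty)}$ (resp.\ $x_{(-\infty,0]}$), and \emph{doubly transitive} if it is both. Two points are \emph{right} (resp.\ \emph{left}) \emph{asymptotic} if they agree on a right (resp.\ left) half-line. They are \emph{mutually separated} if they agree at no coordinate.

An \emph{irreducible factor triple} $(X,Y,\pi)$ consists of an irreducible shift of finite type $X$ and a continuous shift-commuting map $\pi$ from $X$ onto a shift space $Y$.

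\begin{defn}\cite{AllQ13}
Let $y\in Y$ and $x,\bar x\in\piinv(y)$. There is a \emph{transition} from $x$ to $\bar x$, written $x\to\bar x$, if for every $m\in\Z$ some point of $\piinv(y)$ agrees with $x$ on $(-\infty,m]$ and is right asymptotic to $\bar x$. We write $x\sim\bar x$ if $x\to\bar x$ and $\bar x\to x$. The equivalence classes of $\sim$ in $\piinv(y)$ are the \emph{transition classes} over $y$, and $\C(y)$ is the set of these classes. The \emph{class degree} of $\pi$ is $c_\pi=\min_{y\in Y}|\C(y)|$.
\end{defn}

After passing to a higher block presentation, $X$ is \emph{one-step} and $\pi$ is \emph{one-block} \cite[\S 1.5, \S 2.3]{LM}. That is, a sequence lies in $X$ as soon as all its $2$-blocks lie in $\B(X)$, and $\pi$ acts symbol by symbol. A conjugacy and its inverse are sliding block codes, so this recoding preserves transitions, asymptotic pairs and transitive points. We may therefore make this assumption whenever a statement involves only these notions. It allows us to splice two blocks or points at a common symbol, and it gives the following description of transitions.

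\begin{rem}\label{rem:tails}
Let $X$ be one-step and $\pi$ one-block, and let $x,\bar x\in\piinv(y)$. Then $x\to\bar x$ exactly when there are intervals $[m,n]$, with $m$ arbitrarily large, such that some preimage of $y_{[m,n]}$ begins with $x_m$ and ends with $\bar x_n$. Hence $\to$ is transitive, and whether $x\to\bar x$ holds depends only on the right tails of $x$ and $\bar x$. Taking $n=m$, we see that $x\sim\bar x$ if the two points agree at arbitrarily large coordinates.
\end{rem}

\section{Preimages which meet can be joined through any given block}\label{sec:reroute}

In this section $(X,Y,\pi)$ is an irreducible factor triple with $X$ one-step and $\pi$ one-block. For $u\in\B(X)$, let $F(u)$ be the set of terminal symbols of all blocks of $X$ which have the same initial symbol and the same image as $u$.

\begin{lem}\label{lem:maximal}
There is $p\in\B(X)$ such that $F(qp)=F(p)$ whenever $qp\in\B(X)$.
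\end{lem}
\begin{proof}
Choose $p$ with $|F(p)|$ as large as possible. If $p'\in\B(X)$ has the same initial symbol and image as $p$, then $qp'$ lies in $\B(X)$ and has the same initial symbol and image as $qp$. So $F(p)\subseteq F(qp)$, and maximality forces equality.
\end{proof}

\begin{lem}\label{lem:steer}
For each $v\in\B(X)$ there is $w\in\B(Y)$ with the following property. If a symbol $a$ begins a preimage of $w$, then some block of $X$ begins with $a$, ends with $v$, and is mapped to a prefix of $w$.
\end{lem}
\begin{proof}
Call $a$ \emph{bad} for $w$ if it begins a preimage of $w$ but no such block exists. A symbol which is bad for a right extension of $w$ is also bad for $w$. Choose $w\in\B(Y)$ with the fewest bad symbols, and suppose that $a$ is one of them. Take a preimage $u$ of $w$ beginning with $a$, and take $s$ with $usv\in\B(X)$. Then $\pi(usv)$ is a right extension of $w$ for which $a$ is not bad. It thus has fewer bad symbols than $w$, a contradiction.
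\end{proof}

\begin{prop}\label{prop:reroute}
For each $v\in\B(X)$ there is $w\in\B(Y)$ with the following property. Let $y\in Y$ with $y_{[m,n]}=w$, and let $x,\bar x\in\piinv(y)$ with $x_i=\bar x_i$ for some $i\le m$. Then there is $z\in\piinv(y)$ such that
\[
 z_{(-\infty,m]}=x_{(-\infty,m]},\qquad z_{[n,\infty)}=\bar x_{[n,\infty)},\qquad v\text{ occurs in }z_{[m,n]}.
\]
\end{prop}
\begin{proof}
Take $p$ from Lemma \ref{lem:maximal} and $s$ with $vsp\in\B(X)$. Let $w$ be the block which Lemma \ref{lem:steer} provides for $vsp$. As $x_{[m,n]}$ is a preimage of $w$, there is a block $tvsp\in\B(X)$ which begins with $x_m$ and has image $y_{[m,k]}$ for some $k\le n$.

Put $q=x_{[i,m)}\,tvs$. The blocks $qp$ and $\bar x_{[i,k]}$ of $X$ both begin with $x_i$ and both have image $y_{[i,k]}$. Therefore
\[
 \bar x_k\in F(qp)=F(p).
\]
So some $p'\in\B(X)$ with the same initial symbol and image as $p$ ends with $\bar x_k$. The point $z=x_{(-\infty,m)}\,tvsp'\,\bar x_{(k,\infty)}$, with $tvsp'$ placed on $[m,k]$, is as required.
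\end{proof}

\section{Mutual separatedness and transitive points}

We now obtain the main theorems. The first uses Proposition \ref{prop:reroute} for a single, arbitrary $v$. The second uses it for every $v$, with $\bar x=x$.

\begin{thm}\label{thm:separated}
Let $(X,Y,\pi)$ be an irreducible factor triple with $X$ one-step and $\pi$ one-block. If $y\in Y$ is right transitive, then points of distinct transition classes over $y$ are mutually separated.
\end{thm}
\begin{proof}
Let $x,\bar x\in\piinv(y)$ agree at some coordinate. Fix any $v\in\B(X)$ and take $w$ from Proposition \ref{prop:reroute}. Since $w$ occurs in $y$ on intervals $[m,n]$ with $m$ arbitrarily large, the proposition gives $x\to\bar x$. By symmetry $\bar x\to x$, so the two points lie in the same class.
\end{proof}

Right transitivity entered only through the occurrences of the one block $w$. The next corollary contains the answer to Quas's question \cite[Corollaries 4.7 and 4.9]{AllHJ15}.

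\begin{cor}\label{cor:no_transition}
Let $(X,Y,\pi)$ be an irreducible factor triple, let $y\in Y$ be right transitive, and let $x,\bar x\in\piinv(y)$. If some point of $\piinv(y)$ is left asymptotic to $x$ and right asymptotic to $\bar x$, then $x\sim\bar x$. In particular, no transition leads from one class over $y$ to a different one.
\end{cor}
\begin{proof}
Recode so that $X$ is one-step and $\pi$ is one-block. Such a point $z$ agrees somewhere with $x$ and somewhere with $\bar x$, so $x\sim z\sim\bar x$ by Theorem \ref{thm:separated}. A transition $x\to\bar x$ supplies such a point by definition.
\end{proof}

The substitution in the next proof is the one made in \cite[Theorem 3.4]{AllHJ15}. Here the replacement blocks come from Proposition \ref{prop:reroute}, so there is no need to consider the limit set of a point or diamonds relative to a subshift.

\begin{thm}\label{thm:transitive}
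Let $(X,Y,\pi)$ be an irreducible factor triple. A point $y\in Y$ is right (resp.\ left, doubly) transitive if and only if every transition class over $y$ contains a right (resp.\ left, doubly) transitive point.
\end{thm}
\begin{proof}
A factor code preserves each kind of transitivity, which gives one implication. For the other, recode so that $X$ is one-step and $\pi$ is one-block. Let $v_1,v_2,\dots$ list each block of $X$ infinitely often, and let $w_j$ be given by Proposition \ref{prop:reroute} for $v_j$.

Let $y$ be right transitive and $x\in\piinv(y)$. Choose disjoint intervals $[m_j,n_j]\subset[0,\infty)$ with $y_{[m_j,n_j]}=w_j$. By the proposition with $\bar x=x$, each $x_{[m_j,n_j]}$ can be replaced by a block which contains $v_j$ and has the same image, initial symbol and terminal symbol. Making all these replacements produces a right transitive point $z\in\piinv(y)$. If $y$ is left transitive, choose the intervals in $(-\infty,0)$ instead, and if it is doubly transitive, use both families. In every case $z$ agrees with $x$ at arbitrarily large coordinates, so $z\sim x$ by Remark \ref{rem:tails}.
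\end{proof}

\section{Applications}\label{sec:applications}

Property (1) of the introduction was an ingredient of the original proof of Theorem \ref{thm:separated}. It now follows from that theorem by compactness. The result is due to Allahbakhshi and Quas \cite{AllQ13}, who proved it under the weaker hypothesis that only $Y$ is irreducible.

\begin{cor}\label{cor:count}
Let $(X,Y,\pi)$ be an irreducible factor triple. If $y\in Y$ is right transitive, then $|\C(y)|=c_\pi<\infty$.
\end{cor}
\begin{proof}
Recode so that $X$ is one-step and $\pi$ is one-block. By Theorem \ref{thm:separated}, the number $d=|\C(y)|$ is at most $|\A(X)|$. Let $x^{(1)},\dots,x^{(d)}$ represent the classes over $y$, and let $y'\in Y$ be arbitrary. Choose integers $n_k$ such that $\sigma^{n_k}(y)$ converges to $y'$ and each $\sigma^{n_k}(x^{(j)})$ converges, say to $z^{(j)}\in\piinv(y')$.

Suppose that $z^{(j)}\sim z^{(l)}$. Then some preimage of a block $y'_{[m,n]}$ begins with $z^{(j)}_m$ and ends with $z^{(l)}_n$. For large $k$, this is a preimage of $y_{[n_k+m,n_k+n]}$ which begins with $x^{(j)}_{n_k+m}$ and ends with $x^{(l)}_{n_k+n}$. Splicing it between $x^{(j)}$ and $x^{(l)}$ and applying Corollary \ref{cor:no_transition}, we get $j=l$. Thus $|\C(y')|\ge d$ for every $y'$, and so $d=c_\pi$.
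\end{proof}

We end with the partition theorem \cite[Theorem 5.4]{AllHJ15}. Let $X$ be one-step and $\pi$ one-block. For $w\in\B(Y)$ and $1\le k\le|w|$, put $M(w,k)=\{u_k: u\in\piinv(w)\}$. If the pair $(w,k)$ minimizes $|M(w,k)|$, then $w$ is a \emph{magic block} with \emph{magic coordinate} $k$. For a class $C$ and a coordinate or interval $I$, we write $C|_I=\{x_I:x\in C\}$. The splicing at the end of the proof follows \cite[Proposition 5.2]{AllHJ15}.

\begin{thm}\label{thm:partition}
Let $(X,Y,\pi)$ be an irreducible factor triple with $X$ one-step and $\pi$ one-block. Let $d=c_\pi$ and let $w$ be a magic block. Then $\piinv(w)$ has a partition $\B_1,\dots,\B_d$ with the following property. Whenever $y\in Y$ is doubly transitive and $y_{[i,i+|w|)}=w$, the classes over $y$ can be numbered $C_1,\dots,C_d$ so that $C_j|_{[i,i+|w|)}\subseteq\B_j$ for all $j$.
\end{thm}
\begin{proof}
Let $k$ be a magic coordinate and $M=M(w,k)$. After shifting, it suffices to consider the set $T$ of doubly transitive points in which $w$ occurs with its $k$th symbol at coordinate $0$. This set is nonempty because $Y$ is irreducible. For $y\in T$ and large $N$, the central symbols of the preimages of $y_{[-N,N]}$ form a subset of $M$, hence all of $M$ by minimality. By compactness, $\{x_0:x\in\piinv(y)\}=M$. By Theorem \ref{thm:separated} and Corollary \ref{cor:count}, the sets $C|_0$ with $C\in\C(y)$ partition $M$ into $d$ parts. We show that this partition $M_1,\dots,M_d$ is the same for all $y\in T$. The sets $\B_j=\{u\in\piinv(w):u_k\in M_j\}$ are then as required.

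Let $y,y'\in T$, and let $x,\bar x\in\piinv(y)$ with $x\sim\bar x$. Some point of $\piinv(y)$ is left asymptotic to $x$ and right asymptotic to $\bar x$. Since $y$ is left transitive, Corollary \ref{cor:no_transition} applies with time reversed, and gives a transition from the reversal of $\bar x$ to the reversal of $x$. Thus there is $z\in\piinv(y)$ which is left asymptotic to $x$ and agrees with $\bar x$ on $[0,\infty)$.

Choose $x',\bar x'\in\piinv(y')$ with $x'_0=x_0$ and $\bar x'_0=\bar x_0=z_0$. The points
\[
 x_{(-\infty,0]}\,x'_{(0,\infty)}\qquad\text{and}\qquad z_{(-\infty,0]}\,\bar x'_{(0,\infty)}
\]
of $X$ are left asymptotic and have the same right transitive image. They are equivalent by Theorem \ref{thm:separated}, and so $x'\sim\bar x'$ by Remark \ref{rem:tails}. Hence two symbols in a common part for $y$ lie in a common part for $y'$. Exchanging $y$ and $y'$ completes the proof.
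\end{proof}

\end{document}
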